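\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\res}{Res}

\begin{document}

\title[Riesz means and Tur\'an's criterion]{Zeros of Riesz means of the zeta series and Tur\'an's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tur\'an proved that the Riemann hypothesis would follow if the partial sums $\sum_{n<x}n^{-s}$ had no zeros in $[\re>1+x^{-1/2+\varepsilon}]$, and Montgomery proved that they do have such zeros. We show that the Riesz means $R_x^k(s)=\sum_{n<x}n^{-s}\big(1-\frac{\log n}{\log x}\big)^k$ behave as Tur\'an had hoped. For $k\ge1$ and large $x$ they have no zeros in $[\re\ge 1-c/\log x]$, and for $k\ge5$ they have no zeros in $[\re\ge1]$ for any $x>1$.

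Our main result gives their exact minimum modulus. For all $k$ above an absolute constant, all $x>1$ and all $\sigma\ge1$, the infimum of $|R_x^k|$ on the line $[\re=\sigma]$ is the corresponding mean of the Liouville function. This leads to explicit combinations of two consecutive Riesz means for which Tur\'an's condition is equivalent to the Riemann hypothesis.
\end{abstract}
\maketitle

\tableofcontents

\section{\bf Introduction}

By its Euler product, the zeta function has no zeros in the half-plane $[\re>1]$. More precisely, Kronecker's theorem gives
\begin{equation}\label{euler}
\inf_{t\in\R}|\zeta(\sigma+it)|=\frac{\zeta(2\sigma)}{\zeta(\sigma)}=\sum_{n=1}^\infty\frac{\lambda(n)}{n^\sigma},\qquad\sigma>1,
\end{equation}
where $\lambda$ is the Liouville function. A truncation of the series $\sum n^{-s}$ has no Euler product, and it is an old problem how much of this survives.

\smallskip

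The problem goes back to Tur\'an \cite{Tu}. For a Dirichlet polynomial $P$, write $\beta(P)$ for the supremum of the real parts of its zeros. Tur\'an showed in 1948 that the Riemann hypothesis is true provided the partial sums $P_x(s)=\sum_{n<x}n^{-s}$ satisfy
\begin{equation}\label{TC}
\forall~\varepsilon>0~\exists~x_0~\forall~x\ge x_0\colon\quad\beta(P_x)\le1+x^{-1/2+\varepsilon}.\tag{TC}
\end{equation}
The reason is that a zero-free half-plane for $P_x$ forces a one-sided bound for $\sum_{n<x}\lambda(n)/n$.

\smallskip

We study this problem for the typical means of M.~Riesz \cite{HR}. Let $\F$ be the set of all completely multiplicative functions $f$ with $|f|\le1$. For $f\in\F$, $k\ge0$ and $x>1$ put
\[
R_x^k(f)(s)=\sum_{n<x}\frac{f(n)}{n^s}\Big(1-\frac{\log n}{\log x}\Big)^k,
\]
and write $R_x^k$ for $R_x^k(1)$. The order $k=0$ gives the partial sums.

\bigskip

\noindent{\bf More background.}
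For partial sums the answers are negative. Haselgrove \cite{Ha} proved that $\sum_{n<x}\lambda(n)/n$ takes negative values, so that some partial sums vanish in $[\re>1]$. All partial sums with this property are now known \cite{PT}. Montgomery \cite{Mo} then showed that for every $c<4/\pi-1$ and all large $x$
\[
\beta(R_x^0)>1+c\,\frac{\log\log x}{\log x},
\]
so \eqref{TC} fails by a wide margin. The constant $4/\pi-1$ is sharp \cite{MV}. Criteria of the same kind had been given for Ces\`aro means \cite{Tu} and Abel means \cite{WW}, and Montgomery's method applies to these as well. See \cite{GL,RV} for later work on zeros of partial sums.

\smallskip

What goes wrong is the extremal property \eqref{euler}. Montgomery's zeros come from twists by functions in $\F$ which are far from $\lambda$. Even among real $f\in\F$, the sum $\sum_{n<x}f(n)/n$ is not minimal for $\lambda$ when $x$ is large. This was shown by Granville and Soundararajan \cite{GS2}, who ask for the nature of the minimizers; see \cite{KM} for recent progress.

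\smallskip

These results leave two questions open. Is there a classical method of summation whose means of $\sum n^{-s}$ have no zeros in $[\re>1]$? And can Tur\'an's criterion be rescued, that is, are there means for which \eqref{TC} is necessary as well as sufficient for the Riemann hypothesis? We answer both questions affirmatively.

\bigskip

\noindent{\bf Main results.}
In Theorem~\ref{orderone} we prove that for every $k\ge1$ there is $c>0$ such that, as $x\to\infty$,
\[
1-\frac{k+o(1)}{\log x}\le\beta(R_x^k)\le1-\frac{c}{\log x}.
\]
This comes from an estimate which holds uniformly for $f\in\F$ and large $x$:
\begin{equation}\label{twosided}
|R_x^k(f)(1)|\asymp\exp\Big(\sum_{p\le x}\frac{\re f(p)}{p}\Big).
\end{equation}
For $k=0$ both halves of \eqref{twosided} fail. A weaker form of the upper bound was conjectured by Goldmakher and recently disproved by Mangerel \cite{Ma}. For $k\ge5$ there are no zeros in $[\re\ge1]$ for any $x>1$ (Theorem~\ref{allx}), whereas for $k<4/\pi-1$ Montgomery's zeros persist (Proposition~\ref{small}).

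\smallskip

Our central result is that \eqref{euler} holds for Riesz means without any error term (Theorem~\ref{extremal} and Corollary~\ref{minmod}). There is an absolute constant $k_1$ such that for all $k\ge k_1$, $x>1$ and $\sigma\ge1$
\[
\inf_{t\in\R}|R_x^k(\sigma+it)|=\min_{f\in\F}|R_x^k(f)(\sigma)|=R_x^k(\lambda)(\sigma)>0.
\]

\smallskip

This settles the second question. For an integer $k\ge k_1$ we consider
\[
T_x^k(s)=\sum_{n<x}\frac1{n^s}\Big(1-\frac{\log n}{\log x}\Big)^{k-1}(1+\kappa_x\log n),
\]
where $\kappa_x\sim(k-1)/\log x$ is the explicit rational function of $\log x$ given in \eqref{kappa}. The polynomial $T_x^k$ is an affine combination of $R_x^{k-1}$ and $R_x^k$ with positive coefficients $a_n$, and it tends to $\zeta$ on $[\re>1]$. Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$. Theorem~\ref{criterion} states that for even $k\ge k_1$
\[
\limsup_{x\to\infty}\frac{\log\max\{\beta(T_x^k)-1,0\}}{\log x}=\Theta-1.
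\]
In particular, the $T_x^k$ satisfy \eqref{TC} if and only if the Riemann hypothesis holds. For odd $k$ we characterize Tur\'an's stronger condition, the absence of zeros in $[\re>1]$.

\smallskip

We assume nothing about $\Theta$. The preprint \cite{OAI} gives $\Theta\le7/8$, and \cite{AC} reports a proof of $\Theta=1/2$ by Alp\"oge. We have not checked these works and do not use them, but either bound may be inserted into the formula above.

\bigskip

\noindent{\bf Ingredients.}
We start from the convolution identity behind the work of Wirsing \cite{Wi} and of Granville and Soundararajan \cite{GS1}, and like them we pass to an integral equation. The passage from zeros to twists is due to Bohr \cite{Bo}, and the estimate with exponent $4/\pi$ in Lemma~\ref{growth} comes from \cite{MV}. The use of one-sided bounds in Section~\ref{turansection} follows \cite{In,Tu}. The new points are a quadratic invariant of the integral equation, which is available from $k=1$ on, and a variational argument for the logarithmic derivative of the means with respect to $\log x$.

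\bigskip

\noindent{\bf Outlook.}
We do not decide which orders $4/\pi-1\le k<1$ give zero-free means. The constant $k_1$ is effectively computable, but we have not optimized it. For $1\le k<5$ the lower bound on $x$ comes from a compactness argument.

\bigskip

\noindent{\bf Structure of the article.}
Section~\ref{basics} sets up the integral equation and treats the orders $k\ge5$. Section~\ref{main} contains the main theorems. Three technical lemmas are proved in Section~\ref{appendix}.

\section{\bf Riesz means of Euler products}\label{basics}

\subsection{Zeros and twists}

We need the following form of Bohr's equivalence theorem.

\begin{Lemm}\label{bohr}
Let $P(s)=\sum_{n<x}a_nn^{-s}$ with $a_1=1$. If $\sum_{n<x}a_nf(n)n^{-\sigma}=0$ for some $f\in\F$ and $\sigma\in\R$, then $\beta(P)\ge\sigma$.
\end{Lemm}

\begin{proof}
By compactness we may take $\sigma$ maximal. Regard the sum as a polynomial in the variables $z_p=f(p)p^{-\sigma}$, $p<x$. It has a zero in the closed polydisc $|z_p|\le p^{-\sigma}$ and none in the open one.

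Suppose that some coordinate $z_p$ of this zero is interior. Multiply the other coordinates by $r<1$ and let $r\to1$. By Hurwitz's theorem the polynomial vanishes identically in $z_p$, so we may move $z_p$ to the boundary. Hence we may assume $|f(p)|=1$ for all $p$. By Kronecker's theorem, $\sum a_nf(n)n^{-s}$ is then a locally uniform limit of vertical translates of $P$, and Hurwitz's theorem gives the claim.
\end{proof}

\subsection{An integral equation}

Let $\Lambda$ be the von Mangoldt function and
\[
\mu=\sum_{n\ge2}\frac{\Lambda(n)}{n}\,\delta_{\log n}.
\]
The next lemma is proved in Section~\ref{appmertens}.

\begin{Lemm}\label{mertens}
For all $u,\alpha>0$
\[
\int\Big(1-\frac vu\Big)_+^\alpha\,\mu(dv)<\frac{u}{\alpha+1}.
\]
\end{Lemm}

We call a measure $\nu=\sum_{n\ge2}\nu_n\delta_{\log n}$ \emph{admissible} whenever $|\nu_n|\le\Lambda(n)/n$ for all $n$. These measures form a convex set. Given such a $\nu$, define $(c_n)$ by
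\[
\sum_{n\ge1}c_nn^{-z}=\exp\Big(\sum_{n\ge2}\frac{\nu_n}{\log n}\,n^{-z}\Big),
\]
and for $k>0$ define the summatory function
\[
g_k(u)=\frac1{\Gamma(k+1)}\sum_{n\ge1}c_n\,(u-\log n)_+^k,\qquad u\in\R.
\]
Then $g_{k+1}'=g_k$. The example to keep in mind is $\nu_n=\Lambda(n)f(n)n^{-\sigma}$ with $f\in\F$ and $\sigma\ge1$. In this case $c_n=f(n)n^{-\sigma}$ and
\begin{equation}\label{gR}
\Gamma(k+1)\,g_k(\log x)=(\log x)^k\,R_x^k(f)(\sigma).
\end{equation}

\begin{Lemm}\label{equation}
For admissible $\nu$ and $k,u>0$
\[
u\,g_k(u)=(k+1)\,g_{k+1}(u)+\int g_k(u-v)\,\nu(dv).
\]
\end{Lemm}

\begin{proof}
Write $u=(u-\log n)+\log n$ and use $c_n\log n=\sum_{d\mid n,\,d\ge2}\nu_d\,c_{n/d}$.
\end{proof}

\subsection{Means of order at least five}

The equation alone controls the logarithmic derivative of $g_j$ once $j$ is large enough.

\begin{Theo}\label{allx}
Let $\nu$ be admissible and $j\ge6$. Then for all $u>0$
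\begin{equation}\label{logder}
g_j(u)\ne0\qquad\text{and}\qquad\Big|\frac{u\,g_j'(u)}{g_j(u)}-j\Big|<2.
\end{equation}
In particular, for $k\ge5$ and $x>1$ the mean $R_x^k$ has no zeros in $[\re\ge1]$.
\end{Theo}

\begin{proof}
On $(0,\log2]$ we have $g_j(u)=u^j/\Gamma(j+1)$, so \eqref{logder} holds there. Suppose that it fails somewhere, and let $U$ be the infimum of all such points. On $(0,U)$ we have $(\log|g_j|)'(u)\ge(j-2)/u$. Hence $g_j(U)\ne0$, and for $0<w<U$
\[
|g_{j-1}(w)|\le\frac{j+2}{w}\,|g_j(w)|\le\frac{j+2}{U}\Big(\frac wU\Big)^{j-3}|g_j(U)|.
\]
By Lemmas~\ref{equation} and~\ref{mertens},
\[
\Big|\frac{Ug_j'(U)}{g_j(U)}-j\Big|\le\frac{j+2}{U}\int\Big(1-\frac vU\Big)_+^{j-3}\mu(dv)<\frac{j+2}{j-2}\le2.
\]
So \eqref{logder} holds in a neighbourhood of $U$, a contradiction.

Finally, \eqref{logder} with $j=k+1$ gives $g_k(u)\ne0$. Apply \eqref{gR} with $f(n)=n^{-it}$.
\end{proof}

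\section{\bf Zero-free half-planes}\label{main}

\subsection{Means of order at least one}

In this subsection $k\ge1$ is fixed, $a=k+1\ge2$, and implied constants may depend on $k$.

\begin{Theo}\label{orderone}
Let $k\ge1$. Then \eqref{twosided} holds uniformly for $f\in\F$ and $x\ge x_0(k)$. Moreover, there is $c=c(k)>0$ such that, as $x\to\infty$,
\[
1-\frac{k+o(1)}{\log x}\le\beta(R_x^k)\le1-\frac c{\log x}.
\]
\end{Theo}

The proof needs two lemmas. For $f\in\F$ put $F(s)=\sum f(n)n^{-s}$, and for $L\ge1$ put
\[
\Phi_L(z)=\frac{F(1+z/L)}{F(1+1/L)}.
\]
For a measurable function $\chi$ on $[0,\infty)$ with $|\chi|\le1$, the continuous analogue is
\[
\Phi_\chi(z)=\exp\Big(\int_0^\infty\frac{e^{-zv}-e^{-v}}{v}\,\chi(v)\,dv\Big).
\]
Both functions are holomorphic on $[\re>0]$. The first lemma is proved in Section~\ref{appgrowth}.

\begin{Lemm}\label{growth}
With absolute implied constants,
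\begin{align*}
|\Phi_\chi(z)|&\ll|z|^{4/\pi}&&\text{on }[\re\ge1],\\
|\Phi_L(z)|&\ll\min\big\{|z|^{4/\pi},\,L^{3/\pi}|z|^{1/\pi}\big\}&&\text{on }[\re=1].
\end{align*}
\end{Lemm}

Since $a-4/\pi>1/2$, the Paley--Wiener theorem provides a function $h=h_\chi$ with $e^{-w}h(w)\in L_2(0,\infty)$ whose Laplace transform is $\Phi_\chi(z)z^{-a}$. Differentiating this transform gives
\begin{equation}\label{cont}
w\,h(w)=a\int_0^wh(v)\,dv+\int_0^wh(w-v)\chi(v)\,dv
\end{equation}
almost everywhere. The right side is continuous, so we take $h$ continuous on $(0,\infty)$, and then \eqref{cont} holds for all $w>0$.

\begin{Lemm}\label{invariant}
For every $\chi$ we have $h_\chi(1)\ne0$.
\end{Lemm}

\begin{proof}
Put $G(w)=\int_0^wh$, $H(w)=\int_0^w|h|$ and
\[
Y=a|G|^2-H^2.
\]
By \eqref{cont} we have $|wh-aG|\le H$. Squaring gives $2aw\re(h\overline G)\ge w^2|h|^2+a^2|G|^2-H^2$. Since $a\ge2$, it follows that
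\[
wY'=2aw\re(h\overline G)-2wH|h|\ge(w|h|-H)^2+a^2|G|^2-2H^2\ge aY.
\]
Hence $w^{-a}Y(w)$ is non-decreasing.

If $\chi$ vanishes on some interval $[0,\varepsilon]$, then $G$ is a multiple of $w^a$ there. So $H=|G|$ and $Y\ge0$ on $[0,\varepsilon]$, and therefore $Y\ge0$ everywhere. For general $\chi$, let $\chi_\varepsilon=\chi1_{[\varepsilon,\infty)}$. As $\varepsilon\to0$ we have $\Phi_{\chi_\varepsilon}\to\Phi_\chi$ pointwise. By Lemma~\ref{growth}, dominated convergence and Plancherel's theorem, $h_{\chi_\varepsilon}\to h_\chi$ in $L_2(0,1)$. So $Y(1)\ge0$ in general, and
\[
|h(1)|\ge a|G(1)|-H(1)\ge(\sqrt a-1)H(1).
\]
Finally, $wH'\le(a+1)H$. Thus $H(1)=0$ would force $h=0$, which contradicts $\Phi_\chi(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orderone}]
Let $L=\log x$ and $\nu_n=\Lambda(n)f(n)/n$, and rescale:
\[
h_L(w)=\frac{g_k(Lw)}{L^kF(1+1/L)},\qquad\nu_L=\frac1L\sum_n\nu_n\,\delta_{(\log n)/L}.
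\]
Then $R_x^k(f)(1)=\Gamma(a)F(1+1/L)h_L(1)$. The Laplace transforms of $h_L$ and $h_L'$ are $\Phi_L(z)z^{-a}$ and $\Phi_L(z)z^{-k}$. So Lemma~\ref{growth} and Plancherel's theorem give
\begin{equation}\label{L2}
\|h_L\|_{L_2(0,1)}\ll1,\qquad\|h_L'\|_{L_2(0,1)}\ll L^{3/\pi}=o(L).
\end{equation}

Take any sequence of pairs $(f,L)$ with $L\to\infty$. By Mertens' theorem, $|\nu_L|(I)\le|I|+O(1/L)$ for every interval $I$. Passing to a subsequence, $\nu_L$ converges vaguely on $[0,\infty)$ to $\chi(v)\,dv$ for some $\chi$ with $|\chi|\le1$. Since
\[
\Phi_L(z)=\exp\Big(\int\frac{e^{-zv}-e^{-v}}{v}\,\nu_L(dv)\Big),
\]
we get $\Phi_L\to\Phi_\chi$ pointwise. As before, this implies $h_L\to h_\chi$ in $L_2(0,1)$.

We claim that also $h_L(1)\to h_\chi(1)$. Cutting $[0,1]$ into $\lceil L\rceil$ equal intervals, we see that every absolutely continuous $\phi$ satisfies
\[
\int_{[0,1]}|\phi(1-v)|\,|\nu_L|(dv)\ll\int_0^1|\phi|+\frac1L\int_0^1|\phi'|.
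\]
Apply this to $\phi=h_L-\psi$, where $\psi\in C_c^\infty(0,1)$ is close to $h_\chi$ in $L_1(0,1)$. With \eqref{L2} we obtain
\[
\int h_L(1-v)\,\nu_L(dv)\longrightarrow\int_0^1h_\chi(1-v)\chi(v)\,dv.
\]
By Lemma~\ref{equation} we have $h_L(1)=a\int_0^1h_L+\int h_L(1-v)\,\nu_L(dv)$, so the claim follows from \eqref{cont}.

Thus every sequence has a subsequence along which $h_L(1)$ tends to a finite limit, which is non-zero by Lemma~\ref{invariant}. Hence $|h_L(1)|\asymp1$ for large $L$, uniformly in $f$. This proves \eqref{twosided}, because $\log|F(1+1/L)|=\sum_{p\le x}\re f(p)/p+O(1)$. The choice $f(n)=n^{1-s}$ shows that $R_x^k$ has no zeros in $[\re\ge1]$.

To cross the line $[\re=1]$, expand $n^{c/L}$ in powers of $1-(\log n)/L$:
\begin{equation}\label{shift}
R_x^k(f)\Big(1-\frac cL\Big)=e^c\sum_{j=0}^\infty\frac{(-c)^j}{j!}\,R_x^{k+j}(f)(1).
\end{equation}
For $j\ge1$, repeated integration and \eqref{L2} give
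\[
\frac{R_x^{k+j}(f)(1)}{F(1+1/L)}=\frac{\Gamma(a+j)}{\Gamma(j)}\int_0^1h_L(w)(1-w)^{j-1}dw\ll j^a.
\]
So for small $c\ge0$ the term $j=0$ dominates in \eqref{shift}. With $f(n)=n^{-it}$ we get the upper bound for $\beta(R_x^k)$.

For $f=\lambda$ we have $\chi=-1$, $\Phi_\chi(z)=z$ and $h_\chi(w)=w^{k-1}/\Gamma(k)$. Hence $R_x^{k+j}(\lambda)(1)/F(1+1/L)\to k+j$ for each $j\ge0$, and \eqref{shift} divided by $F(1+1/L)>0$ tends to $k-c$. Therefore $R_x^k(\lambda)$ has a real zero at $1-(k+o(1))/L$, and Lemma~\ref{bohr} gives the lower bound.
\end{proof}

\subsection{Small orders}

Some restriction on $k$ is necessary. The following argument adapts the construction of Montgomery \cite{Mo}.

\begin{Prop}\label{small}
If $0<k<4/\pi-1$, then $\beta(R_x^k)>1$ for all large $x$.
\end{Prop}

\begin{proof}
The $2\pi$-periodic function which equals $ie^{iv/2}$ on $(0,2\pi)$ has the Fourier coefficients $2/(\pi(2m-1))$, and its Fej\'er means tend to $0$ at $v=0$. So there is a trigonometric polynomial $\chi(v)=\sum b_me^{imv}$ with real coefficients such that $|\chi|\le1$, $\chi(0)=0$, and
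\[
b_1-b_0>k+1,\qquad b_1>\max\{0,b_m\}\quad\text{for all }m\ne1.
\]
For complex $\tau$ define
\[
h_\tau(w)=\frac1{\Gamma(k+1)}\sum_{j=0}^\infty\frac{\tau^j}{j!}\int_{(0,\infty)^j}(w-v_1-\dots-v_j)_+^k\prod_{i=1}^j\frac{\chi(v_i)}{v_i}\,dv_i.
\]
Since $\sum b_m=0$, its Laplace transform is $z^{-k-1}\prod_m(z-im)^{-\tau b_m}$. Deform the inversion integral into loops around the half-lines $im+(-\infty,0]$. Watson's lemma gives, as $w\to\infty$ and locally uniformly in $\tau$,
\[
h_\tau(w)=\sum_me^{imw}\,w^{\gamma_m-1}\Big(\frac{C_m(\tau)}{\Gamma(\gamma_m)}+O\Big(\frac1w\Big)\Big).
\]
Here the sum is finite, $\gamma_0=k+1+\tau b_0$, $\gamma_m=\tau b_m$ for $m\ne0$, and the $C_m$ are continuous and non-zero.

At $\tau_0=(k+1)/(b_1-b_0)\in(0,1)$ the exponents $\gamma_0$ and $\gamma_1$ have a common value $\gamma>0$, which exceeds all the others. Put $\tau=\tau_0+\xi/\log w$ and let $w\to\infty$ through multiples of $2\pi$. Then, locally uniformly in $\xi$,
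\[
\Gamma(\gamma)\,w^{1-\gamma}h_\tau(w)\longrightarrow C_0(\tau_0)e^{b_0\xi}+C_1(\tau_0)e^{b_1\xi}.
\]
The limit has zeros. By Hurwitz's theorem we can fix $w$ such that $\tau\mapsto h_\tau(w)$ has a zero with $|\tau|<1$. This function does not vanish at $\tau=0$.

Now let $L=\log x$, and define $f_\tau\in\F$ by $f_\tau(p)=\tau\chi(w(\log p)/L)$ for $|\tau|<1$. Consider the measures
\[
\pi_L=\sum_{1<n<x}\frac{f_\tau(n)\Lambda(n)}{n\log n}\,\delta_{(\log n)/L}.
\]
Since $\chi(v)/v$ is continuous on $[0,\infty)$, Mertens' theorem shows that they have bounded total variation and converge weakly to $\tau\chi(wv)\,dv/v$ on $[0,1]$. Hence
\[
R_x^k(f_\tau)(1)=\sum_{j=0}^\infty\frac1{j!}\int(1-v_1-\dots-v_j)_+^k\,d\pi_L^{\otimes j}\longrightarrow\Gamma(k+1)\,w^{-k}h_\tau(w),
\]
boundedly, and so locally uniformly, in $|\tau|<1$. Thus for large $x$ we have $R_x^k(f_\tau)(1)=0$ for some $|\tau|<1$. For small $\eta>0$ we still have $|f_\tau(p)p^\eta|\le1$ for all $p<x$, and Lemma~\ref{bohr} applies with $\sigma=1+\eta$.
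\end{proof}

\subsection{Extremality of the Liouville function}\label{extremalsection}

In this subsection all implied constants are absolute. For $f\in\F$ and $\sigma\ge1$ we write $g_{f,\sigma}$ for the function $g_k$ attached to $\nu_n=\Lambda(n)f(n)n^{-\sigma}$, and
\[
\varphi_{f,\sigma}=g_{f,\sigma}'/g_{f,\sigma}.
\]
The next theorem says that no $|g_{f,\sigma}|$ grows more slowly than $g_{\lambda,\sigma}$, at any point.

\begin{Theo}\label{extremal}
There is an absolute constant $k_1$ such that for all $k\ge k_1$, $f\in\F$, $\sigma\ge1$ and $u>0$
\[
\re\varphi_{f,\sigma}(u)-\varphi_{\lambda,\sigma}(u)\ge\frac{k}{10u^2}\sum_{p<e^u}\big(1+\re f(p)\big)\frac{\log p}{p^\sigma}\Big(1-\frac{\log p}u\Big)^{k+1}.
\]
\end{Theo}

By Theorem~\ref{allx} the real function $g_{\lambda,\sigma}$ is positive on $(0,\infty)$, and it agrees with $g_{f,\sigma}$ on $(0,\log2]$. Integrating in $u$, and using \eqref{gR} and Kronecker's theorem, we obtain the analogue of \eqref{euler}.

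\begin{Coro}\label{minmod}
Let $k\ge k_1$, $x>1$ and $\sigma\ge1$. Then $|R_x^k(f)(\sigma)|\ge R_x^k(\lambda)(\sigma)>0$ for all $f\in\F$, with equality only if $f(p)=-1$ for all $p<x$. In particular,
\[
\inf_{t\in\R}|R_x^k(\sigma+it)|=R_x^k(\lambda)(\sigma).
\]
\end{Coro}

To prove the theorem we join $\lambda$ to $f$ by a segment of admissible measures and compare the first and second variations. For admissible $\nu$, write $g=g_k$, $\varphi=g'/g$ and
\[
q(v)=\frac{g(u-v)}{g(u)},\qquad A(v)=\frac{\partial_uq(v)}{v},\qquad B(v,w)=\frac{\partial_u\big(q(v+w)-q(v)q(w)\big)}{vw}.
\]
Note that $A$ and $B$ vanish as soon as one of their arguments is at least $u$. If $\nu$ depends on a parameter $\tau$ with $\partial_\tau\nu=\dot\nu$, then the definition of $(c_n)$ gives $\partial_\tau g(u)=\int g(u-v)v^{-1}\dot\nu(dv)$. Consequently
\begin{equation}\label{first}
\partial_\tau\varphi(u)=\int A(v)\,\dot\nu(dv),
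\end{equation}
and, if $\nu$ is affine in $\tau$,
\begin{equation}\label{second}
\partial_\tau^2\varphi(u)=\iint B(v,w)\,\dot\nu(dv)\,\dot\nu(dw).
\end{equation}
The required estimates for the two kernels are proved in Section~\ref{appkernels}.

\begin{Lemm}\label{kernels}
Let $k$ be sufficiently large and $\nu$ admissible. For $0<v,w<u$ put $y=v/u$ and $y'=w/u$. Then
\begin{itemize}
\item[(i)] $(1-y)^{k+2}\le|q(v)|\le(1-y)^{k-2}$,
\item[(ii)] $A(v)=(k+O(1))\,u^{-2}\,q(v)/(1-y)$,
\item[(iii)] $|B(v,w)|\ll k\,u^{-3}(1-y)^{3k/4}(1-y')^{3k/4}$.
\end{itemize}
\end{Lemm}

\begin{proof}[Proof of Theorem~\ref{extremal}]
Denote the sum over $p$ in the statement by $\mathcal E$. For $0\le\tau\le1$ consider the admissible measure with $\nu_n=\Lambda(n)\big((1-\tau)\lambda(n)+\tau f(n)\big)n^{-\sigma}$. With $\omega_p=-f(p)$, its derivative $\dot\nu$ has the mass
\[
(-1)^{j-1}(1-\omega_p^j)\,p^{-j\sigma}\log p
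\]
at the point $j\log p$.

\smallskip
\emph{The first variation at $\tau=0$.} Here $g$ is positive, so $A$ is real, and positive on $(0,u)$ for large $k$. We claim that for $0<v<u$, $y=v/u$ and $j\ge2$
\begin{equation}\label{geometric}
\frac{A(jv)}{A(v)}=(1-y)^{k(j-1)}+O\Big(\frac{j^2}k\Big).
\end{equation}
By Lemma~\ref{kernels} the quotient is $\ll(1-jy)_+^{k-3}(1-y)^{-k-1}\le(1-y)^{k-7}$. So the quotient and the main term are both $\ll e^{-ky/2}$. If $jy>1/2$, this is $\ll j/k$. If $jy\le1/2$, their logarithms differ by $O(kj^2y^2+jy+1/k)$, and multiplying by $e^{-ky/2}$ gives $O(j^2/k)$. This proves \eqref{geometric}.

Fix $p<e^u$, and put $\omega=\omega_p$, $y=(\log p)/u$ and $r=p^{-\sigma}(1-y)^k\le1/2$. We have $0\le\re(1-\omega^j)\le j^2\re(1-\omega)$ on the unit circle, and hence on the disc by the maximum principle. So by \eqref{geometric} the powers of $p$ contribute
\[
\frac{\log p}{p^\sigma}A(\log p)\bigg(\re\sum_{j\ge1}(-r)^{j-1}(1-\omega^j)+O\Big(\frac{\re(1-\omega)}k\Big)\bigg)
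\]
to the real part of \eqref{first}. The series equals $(1-\omega)/\big((1+r)(1+r\omega)\big)$. Since $|1-\omega|^2\le2\re(1-\omega)$, its real part is
\[
\frac{(1+r)\re(1-\omega)-r|1-\omega|^2}{(1+r)|1+r\omega|^2}\ge\frac{1-r}{(1+r)^3}\re(1-\omega)\ge\frac4{27}\re(1-\omega).
\]
Moreover, $A(\log p)\ge(k-O(1))u^{-2}(1-y)^{k+1}$. Summing over $p$, we find for large $k$ that
\begin{equation}\label{gain}
\re\partial_\tau\varphi(u)\big|_{\tau=0}\ge\frac{k\,\mathcal E}{8u^2}.
\end{equation}

\smallskip
\emph{The second variation.} Write $y_p=(\log p)/u$. Since $|1-\omega^j|\le j|1-\omega|$, the powers of $p$ carry a mass of at most $4|1-\omega_p|p^{-\sigma}\log p$ under $|\dot\nu|$. We use \eqref{second}, Lemma~\ref{kernels}(iii), the Cauchy--Schwarz inequality and Lemma~\ref{mertens}. For all $0\le\tau\le1$ this gives
\begin{align*}
|\partial_\tau^2\varphi(u)|&\ll\frac k{u^3}\Big(\sum_{p<e^u}|1-\omega_p|\frac{\log p}{p^\sigma}(1-y_p)^{3k/4}\Big)^2\\
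&\le\frac k{u^3}\cdot2\mathcal E\cdot\sum_{p<e^u}\frac{\log p}p(1-y_p)^{k/2-1}\le\frac{4\mathcal E}{u^2}.
\end{align*}
By \eqref{gain} and Taylor's formula, $\re\varphi_{f,\sigma}(u)-\varphi_{\lambda,\sigma}(u)\ge(k/8-O(1))\,\mathcal E/u^2$. For large $k$ this is the assertion.
\end{proof}

\subsection{Tur\'an's criterion revisited}\label{turansection}

Let $k\ge k_1$ be an integer. Implied constants may again depend on $k$. Put
\[
Z(z)=\frac{\zeta(2+2z)}{\zeta(1+z)},\qquad Q(u)=\res_{z=0}\frac{Z(z)e^{uz}}{z^{k+1}}.
\]
Then $Q$ is a real polynomial with leading term $\zeta(2)u^{k-1}/(k-1)!$. For large $u=\log x$ we define $T_x^k$ as in the introduction, with
\begin{equation}\label{kappa}
\kappa_x=\frac{Q'(u)}{kQ(u)-uQ'(u)}=\frac{k-1}u+O\Big(\frac1{u^2}\Big).
\end{equation}

\begin{Theo}\label{criterion}
The following statements hold, where $\log0=-\infty$.
\begin{itemize}
\item[(1)] For every even $k\ge k_1$
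\[
\limsup_{x\to\infty}\frac{\log\max\{\beta(T_x^k)-1,0\}}{\log x}=\Theta-1.
\]
In particular, the $T_x^k$ satisfy \eqref{TC} if and only if $\Theta=1/2$.
\item[(2)] There is an odd $k\ge k_1$ such that $T_x^k$ has no zeros in $[\re>1]$ for all large $x$ if and only if $\Theta=1/2$ and, for some $N$, all non-trivial zeros $\rho$ of $\zeta$ are simple with $|\zeta'(\rho)|\gg|\rho|^{-N}$.
\end{itemize}
\end{Theo}

We first reduce the position of the rightmost zeros to a single real number. Put $E=g_{\lambda,1}-Q$ and
\begin{equation}\label{Delta}
\Delta=\frac{Q'}Q-\varphi_{\lambda,1}=\frac{Q'E-QE'}{Q\,g_{\lambda,1}}=-\Big(\log\Big(1+\frac EQ\Big)\Big)'.
\end{equation}
Perron's formula reads
\begin{equation}\label{perron}
g_{\lambda,1}(u)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{Z(z)e^{uz}}{z^{k+1}}\,dz,
\end{equation}
and it may be differentiated in $u$. Recall that $1/\zeta(s)\ll\log^7(|t|+2)$ on $[\re\ge1]$ \cite[\S3.6]{Ti}. Move the line to the imaginary axis, indented to the left at $0$. The Riemann--Lebesgue lemma gives $E,E'=o(1)$, and hence $u^2\Delta(u)\to0$.

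\begin{Lemm}\label{reduction}
Let $u=\log x$ be large. If $\Delta(u)\le0$, then $\beta(T_x^k)\le1$. If $\Delta(u)>0$, then
\[
\Delta(u)\ll\beta(T_x^k)-1\ll u^2\Delta(u).
\]
\end{Lemm}

\begin{proof}
Let $T_x^k(f)$ denote the twist of $T_x^k$ by $f\in\F$. A direct computation gives
\[
g_{f,\sigma}'(u)-\frac{Q'(u)}{Q(u)}\,g_{f,\sigma}(u)=\Big(k-\frac{uQ'(u)}{Q(u)}\Big)\frac{u^{k-1}}{k!}\,T_x^k(f)(\sigma),
\]
and the bracket tends to $1$. So for $\sigma\ge1$ we have $T_x^k(f)(\sigma)=0$ if and only if $\varphi_{f,\sigma}(u)=Q'(u)/Q(u)$.

Suppose that $T_x^k(s)=0$ with $\re s=1+\eta>1$. Apply Theorem~\ref{extremal} with $\sigma=1$ and $f(n)=n^{1-s}$, keeping only the prime $2$. This gives $\Delta(u)\gg u^{-2}(1-2^{-\eta})$. So $\Delta(u)>0$, and since $u^2\Delta(u)\to0$, we get $\eta\ll u^2\Delta(u)$.

Conversely, let $\Delta(u)>0$. The continuous real function $\sigma\mapsto\varphi_{\lambda,\sigma}(u)$ is smaller than $Q'(u)/Q(u)$ at $\sigma=1$, and it tends to $k/u>Q'(u)/Q(u)$ as $\sigma\to\infty$. Hence $T_x^k(\lambda)(\sigma_0)=0$ for some $\sigma_0>1$. By \eqref{first} and Lemmas~\ref{kernels} and~\ref{mertens},
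\[
|\partial_\sigma\varphi_{\lambda,\sigma}(u)|\le\int v\,|A(v)|\,\mu(dv)\ll1.
\]
Therefore $\Delta(u)\ll\sigma_0-1$, and $\sigma_0\le\beta(T_x^k)$ by Lemma~\ref{bohr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
On $[\re>0]$, the Laplace transform $\widehat E(z)$ of $E$ equals $Z(z)z^{-k-1}$ minus its principal part at $0$. This meromorphic function is regular at all real $z>-1/2$. It has a pole at $\rho-1$ for every zero $\rho$ of $\zeta$ with $\re\rho\ge1/2$, because $\zeta(2\rho)\ne0$. At $z=-1/2$ it has a simple pole with residue
\[
d_k=\frac{(-2)^k}{|\zeta(1/2)|}.
\]
We shall use Landau's theorem: the Laplace transform of a function which is eventually of one sign is singular at the real point of its line of convergence.

\smallskip
(1) If $\Theta<1$, then $1/\zeta(s)\ll(|t|+2)^\varepsilon$ on $[\re\ge\Theta+\varepsilon]$ by Littlewood's argument \cite[\S14.2]{Ti}. Moving the line in \eqref{perron}, we get $E,E'\ll e^{(\Theta-1+\varepsilon)u}$. We already know this bound if $\Theta=1$. By \eqref{Delta} and Lemma~\ref{reduction}, the upper limit is at most $\Theta-1$.

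Suppose that it is smaller. By Lemma~\ref{reduction} there is $\theta>1-\Theta$ such that $\Delta(u)\le e^{-\theta u}$ for large $u$. Integrating \eqref{Delta} gives
\begin{equation}\label{integrated}
\log\Big(1+\frac{E(u)}{Q(u)}\Big)=\int_u^\infty\Delta(w)\,dw.
\end{equation}
So for $1-\Theta<\theta'<\theta$ we have $E(u)\le Ce^{-\theta'u}$ for all $u\ge0$. Apply Landau's theorem to $Ce^{-\theta'u}-E(u)$. It shows that the integral defining $\widehat E$ converges on $[\re>-\min\{\theta',1/2\}]$. Hence $\Theta\le\max\{1-\theta',1/2\}$, which forces $\Theta=1/2<\theta'$. But then $\widehat E(\xi)$ stays bounded above as $\xi\downarrow-1/2$. This is impossible, since $d_k>0$ for even $k$.

\smallskip
(2) Suppose that there are no zeros in $[\re>1]$ for large $x$. By Lemma~\ref{reduction} and \eqref{integrated}, $E(u)\le0$ for large $u$. By Landau's theorem the integral defining $\widehat E$ converges on $[\re>-1/2]$, so $\Theta=1/2$. Moreover, uniformly for $-1/2<\xi<0$ and $t\in\R$,
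\[
|\widehat E(\xi+it)|\le-\widehat E(\xi)+O(1)\ll\frac1{\xi+1/2}.
\]
Hence all the poles $\rho-1$ are simple, and their residues $\zeta(2\rho)\zeta'(\rho)^{-1}(\rho-1)^{-k-1}$ are bounded. Since $1/\zeta(2\rho)\ll|\rho|$, we may take $N=k+2$.

Conversely, assume these properties of the zeros and let $k$ be large. We move the line in \eqref{perron} to $[\re=-3/4]$. There $Z$ grows polynomially, by Littlewood's bound and the functional equation. It also grows polynomially on a sequence of horizontal segments \cite[Theorem 9.7]{Ti}. We obtain $E(u)\ll e^{-u/2}$ and
\[
E'(u)=-\frac{d_k}2\,e^{-u/2}+\sum_\rho\frac{\zeta(2\rho)\,e^{(\rho-1)u}}{\zeta'(\rho)(\rho-1)^k}+O(e^{-3u/4}).
\]
As $k\to\infty$, the sum of the moduli of the coefficients in the series tends to $0$. For odd $k$ we have $-d_k/2\to+\infty$. So for a large odd $k$ we get $E'(u)\gg e^{-u/2}$ for large $u$. Since $Q'/Q\to0$, \eqref{Delta} gives $\Delta(u)<0$ for large $u$, and Lemma~\ref{reduction} completes the proof.
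\end{proof}

\section{\bf Appendix}\label{appendix}

It remains to prove Lemmas~\ref{mertens}, \ref{growth} and~\ref{kernels}. All implied constants in this section are absolute.

\subsection{Proof of Lemma~\ref{mertens}}\label{appmertens}

We first check the known inequality $\sum_{n\le N}\Lambda(n)/n\le\log N$. For $N\le18$ it is verified directly. For $N\ge19$ we use Chebyshev's identity, the bound $\psi(y)=\sum_{n\le y}\Lambda(n)\le1.04\,y$ from \cite[Theorem 12]{RS}, and the fact that the fractional part of $N/n$ is at most $1/2$ for $2N/3<n\le N$. This gives
\begin{align*}
N\sum_{n\le N}\frac{\Lambda(n)}n&\le\log N!+\frac{\psi(N)+\psi(2N/3)}2\\
&\le N\log N-N+1+\frac{\log N}2+0.867N\le N\log N.
\end{align*}
Hence $\mu([0,v])\le v$ for all $v\ge0$, with strict inequality for $0<v<\log2$. Integrating by parts,
\[
\int\Big(1-\frac vu\Big)_+^\alpha\mu(dv)=\frac\alpha u\int_0^u\mu([0,v])\Big(1-\frac vu\Big)^{\alpha-1}dv<\frac u{\alpha+1}.
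\]
This is the assertion.\qed

\subsection{Proof of Lemma~\ref{growth}}\label{appgrowth}

We use the Fourier expansion
\[
|1-e^{i\vartheta}|=\sum_{m\ge1}\alpha_m(1-\cos m\vartheta),\qquad\alpha_m=\frac8{\pi(4m^2-1)},\qquad\sum_{m\ge1}\alpha_m=\frac4\pi.
\]
Let $z=\xi+it$ with $\xi\ge1$. Then $|\Phi_\chi(\xi)|\le\xi$, and
\begin{align*}
\log\Big|\frac{\Phi_\chi(z)}{\Phi_\chi(\xi)}\Big|&\le\int_0^\infty|1-e^{-itv}|\,\frac{e^{-\xi v}}v\,dv\\
&=\sum_m\alpha_m\log\Big|1+\frac{imt}\xi\Big|\le\frac4\pi\log\frac{|z|}\xi+O(1).
\end{align*}
This gives the first estimate. Similarly, for $z=1+it$ and $\sigma=1+1/L$,
\[
\log|\Phi_L(z)|\le\sum_{n\ge2}\frac{\Lambda(n)}{n^\sigma\log n}\,|1-n^{-it/L}|=\sum_m\alpha_m\log\frac{\zeta(\sigma)}{|\zeta(\sigma+imt/L)|}.
\]
For $1<\re s\le2$ we have $1/\zeta(s)\ll\min\{|s-1|,|s-1|^{1/4}\}$ by \cite[\S3.6]{Ti}. So the last quotient is $\ll m\min\{|z|,L^{3/4}|z|^{1/4}\}$, and the second estimate follows.\qed

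\subsection{Proof of Lemma~\ref{kernels}}\label{appkernels}

For $j\ge6$ write
\[
\varphi_j(u)=\frac{g_{j-1}(u)}{g_j(u)}=\frac{j+e_j(u)}u,
\]
so that $|e_j|<2$ by Theorem~\ref{allx}. Since $q(v)=\exp\big(-\int_{u-v}^u\varphi_k\big)$, this gives (i). The same bounds hold for each $g_j$, with $j$ in place of $k$.

\smallskip
\emph{Derivatives of $\varphi$.} Let $j\in\{k-1,k\}$. By Lemma~\ref{equation} we have $e_j(u)=\int g_{j-1}(u-v)\,\nu(dv)/g_j(u)$, and likewise for $j-1$. Hence
\[
e_{j-1}(u)-e_j(u)=\int_{[0,u)}\frac{g_{j-1}(u-v)}{g_j(u)}\Big(\frac{\varphi_{j-1}(u-v)}{\varphi_j(u)}-1\Big)\,\nu(dv).
\]
With $y=v/u$, the first factor has modulus at most $(j+2)u^{-1}(1-y)^{j-3}$, and the second equals $(y+O(1/j))/(1-y)$. So the integrand is
\[
\ll u^{-1}(1+jy)(1-y)^{j-4}\ll u^{-1}(1-y)^{j/2},
\]
and Lemma~\ref{mertens} gives $e_{j-1}-e_j\ll1/k$. The identity $\varphi_j'=\varphi_j(\varphi_{j-1}-\varphi_j)$ can be written as
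\[
u\,e_j'=(j+e_j)(e_{j-1}-e_j).
\]
Thus $e_{k-1}',e_k'\ll1/u$. Differentiating once more for $j=k$, we get $e_k''\ll k/u^2$. For $\varphi=\varphi_k$ this means
\begin{equation}\label{phider}
\varphi'(u)=-\frac{k+O(1)}{u^2},\qquad\varphi''(u)\ll\frac k{u^3}.
\end{equation}
Since $\partial_uq(v)=q(v)\big(\varphi(u-v)-\varphi(u)\big)$, the first of these estimates gives (ii).

\smallskip
\emph{The kernel $B$.} Put $P=(1-y)(1-y')$, so that $1-y-y'=P-yy'$. By (i) and (ii),
\begin{equation}\label{product}
|q(v)q(w)|\le P^{k-2},\qquad\big|\partial_u\big(q(v)q(w)\big)\big|\ll\frac ku\,(y+y')P^{k-3}.
\end{equation}
Suppose first that $yy'\le P/2$, so that $u-v-w\ge uP/2$. Then $q(v+w)=q(v)q(w)e^D$ with
\[
D=\int_0^v\!\!\int_0^w\varphi'(u-s-t)\,dt\,ds.
\]
For large $k$, \eqref{phider} gives $\re D\le0$, and also
\[
|D|\ll kyy'P^{-2},\qquad|\partial_uD|\ll kyy'u^{-1}P^{-3}.
\]
In particular $|e^D|\le1$ and $|e^D-1|\le|D|$. Differentiating $q(v)q(w)(e^D-1)$ and using \eqref{product}, we obtain
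\begin{equation}\label{Bbound}
vw\,|B(v,w)|\ll\frac{kyy'}u\,P^{k-5}\big(1+k(y+y')\big).
\end{equation}

Suppose now that $yy'>P/2$. By (i) and (ii) we have
\[
|\partial_uq(v+w)|\ll\frac ku\,(1-y-y')_+^{k-3}\le\frac ku\,P^{k-3}.
\]
Together with \eqref{product} and $1<2yy'/P$, this gives \eqref{Bbound} again.

Finally, $P\le e^{-y-y'}$, so $P^{k/4-5}\big(1+k(y+y')\big)\ll1$ for $k\ge40$. Thus \eqref{Bbound} implies (iii).\qed

\end{document}
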